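# A short proof of the existence and spectral stability of normalized Ostrovsky waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Posukhovskyi and Stefanov proved that the generalized Ostrovsky equation has energy minimizers of every prescribed $L^2$ norm. They also proved that these decay exponentially, are weakly non-degenerate, and are spectrally stable under an additional hypothesis. We give a short, self-contained proof of these results. Their main estimate reduces to summing a geometric series, and stability follows from the Cauchy–Schwarz inequality without the additional hypothesis. We also show that their ranges of exponents are optimal.

## 1. Introduction

Consider the equation $(u_t-u_{xxx}-f(u)_x)_x=u$ on the line, in the two cases

$$
\text{(even)}\quad f(s)=|s|^p,\ \ 1<p<3;\qquad\qquad \text{(odd)}\quad f(s)=|s|^{p-1}s,\ \ 1<p<5 .
$$

Put $F(s)=sf(s)/(p+1)$. Then $F\in C^2$, $F'=f$, $f'(0)=0$ and $sf'(s)=pf(s)$.

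We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(\mathbb R)$. As in [PS], $\dot H^{-j}=\{g^{(j)}:g\in L^2\}$ and $\partial^{-j}g^{(j)}=g$. Functions are real-valued, except in the linearized problem. For $\lambda>0$ the variational problem is

$$
\text{minimize}\quad I(v)=\frac12\int \big((v'')^2+v^2\big)-\int F(v')\quad\text{over } v\in H^2,\ \ \|v'\|^2=\lambda. \tag{$P_\lambda$}
$$

The map $v\mapsto u=v'$ is a bijection from $H^2$ onto $H^1\cap\dot H^{-1}$. So $(P_\lambda)$ is the same as the second-order problem of [PS], which is to minimize $\frac12\|u'\|^2+\frac12\|\partial^{-1}u\|^2-\int F(u)$ subject to $\|u\|^2=\lambda$.

**Theorem.** *In both cases, and for every $\lambda>0$, the following hold.*

**(a)** *$(P_\lambda)$ has a minimizer. Every minimizing sequence has a subsequence that, after translations, converges in $H^2$ to a minimizer.*

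*Let $\Phi$ be any minimizer and let $\phi=\Phi'$.*

**(b)** *We have $\Phi\in H^4$ and $\phi\in H^2\cap\dot H^{-2}$, and for some $\omega<2$,*

$$
\Phi''''+\omega\Phi''+\Phi+(f(\Phi'))'=0,\qquad \phi''+\partial^{-2}\phi+\omega\phi+f(\phi)=0. \tag{1}
$$

**(c)** *Let $\mathcal L=-\partial^2-\partial^{-2}-\omega-f'(\phi)$, with domain $H^2\cap\dot H^{-2}$. Then $\phi\perp\ker\mathcal L$ (weak non-degeneracy), and $\mathcal L^{-1}\phi$ is well defined.*

**(d)** *The wave is spectrally stable: if $z\in H^2\cap\dot H^{-2}$ and $\partial\mathcal Lz=\mu z$ with $\operatorname{Re}\mu\neq0$, then $z=0$.*

**(e)** *If $\omega\ne-2$, then $|\Phi(x)|+|\phi(x)|+|\phi'(x)|\le Ce^{-k|x|}$, where*

$$
k=\frac{\sqrt{2-\omega}}2\quad(-2<\omega<2),\qquad k=\sqrt{\frac{-\omega-\sqrt{\omega^2-4}}2}\quad(\omega<-2).
$$

*If $\omega=-2$, the bound is $C(1+|x|)e^{-k|x|}$ with $k=1$.*

### Previous work

Levandosky and Liu [LL] constructed solitary waves by constraining the nonlinear term instead of the $L^2$ norm. Zhang and Liu [ZL] studied uniqueness and decay for $p=2$.

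For $(P_\lambda)$, the best previous results I know are Theorems 1 and 2 of Posukhovskyi and Stefanov [PS]. They give existence, (b), (c), (e) for $\omega\neq-2$, and (d) under the additional hypothesis $\langle\mathcal L^{-1}\phi,\phi\rangle\ne0$.

Han and Gao [HG] later proved analogous results for $\alpha_0|s|^p+\alpha_1|s|^{p-1}s$ with $\alpha_0,\alpha_1>0$ and $1<p<5$. A related problem for the biharmonic Schrödinger equation is treated in [BFJ, FJMM]. In these settings the potential energy of a sinusoid does not average to zero. In our even case it does, and this is the main difficulty in [PS].

### What is new

The Theorem contains both theorems of [PS]. The proofs compare as follows.

| Step | In [PS] | Here |
|---|---|---|
| Strict energy inequality | Fourier-localized packets, two auxiliary exponents, a sampling lemma, and a splitting of each period into eight pieces | One explicit function and a geometric series |
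| Compactness | Strict subadditivity, the concentration-compactness trichotomy, and cutoffs | One weak limit and one scaling inequality |
| Stability | The Lin–Zeng index theorem [LZ], assuming $\langle\mathcal L^{-1}\phi,\phi\rangle\neq0$ | Cauchy–Schwarz, with no added assumption |

The main new device is the test function in Section 2. Its second harmonic is the Stokes correction, which [PS] also uses. The simplification comes from an exponential envelope, which reduces every integral exactly to a single period.

The other steps adapt standard ideas, with all details given.

- The splitting in Section 3 is that of Brezis and Lieb [BL], as used for example in [BFJ].
- That an unstable mode has zero energy is classical in the theory of Krein signature; see [KP].
- The argument for $\phi\perp\ker\mathcal L$ and the use of the Green function for decay follow [PS]. The truncated weight in Section 6 is a standard device associated with Agmon.

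Only textbook analysis is used without proof. Section 7, which is not needed for the Theorem, shows that the ranges of $p$ cannot be enlarged.

## 2. The strict energy inequality

For $v\in H^2$ set

$$
M(v)=\|v'\|^2,\qquad Q(v)=\|v''+v\|^2,\qquad N(v)=\int F(v'),\qquad E=\tfrac12Q-N .
$$

Integration by parts gives $\|v''\|^2+\|v\|^2=Q+2M$. Hence $E=I-M$, and $(P_\lambda)$ is the problem of attaining

$$
m=\inf\{E(v):M(v)=\lambda\}.
$$

Integrate $(v^2+v'^2)'=2v'(v''+v)$ from $-\infty$ and from $+\infty$, and average the two results. This gives

$$
\sup\,(v^2+v'^2)\le (MQ)^{1/2},\qquad\text{so}\qquad |N|\le\|v'\|_\infty^{p-1}M\le M^{\frac{p+3}4}Q^{\frac{p-1}4}. \tag{2}
$$

Since $p<5$, it follows that $m>-\infty$. It also follows that upper bounds on $M$ and $E$ give a bound on $Q$, and hence on the $H^2$ norm.

**Lemma.** $m<0$.

*Proof.* For small $\varepsilon>0$ let

$$
w(x)=e^{-\varepsilon|x|}(\sin x+\varepsilon\sin2x).
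$$

This function is odd and $C^1$, and it belongs to $H^2$. For $x\ge0$ we have $w(x+2\pi)=e^{-2\pi\varepsilon}w(x)$. Summing geometric series gives

$$
M(w)=\frac{2\int_0^{2\pi}w'^2}{1-e^{-4\pi\varepsilon}},\qquad
Q(w)=\frac{2\int_0^{2\pi}(w''+w)^2}{1-e^{-4\pi\varepsilon}},\qquad
N(w)=\frac{2\int_0^{2\pi}F(w')}{1-e^{-2\pi(p+1)\varepsilon}} .
$$

In $C^2[0,2\pi]$ we have

$$
w=\sin x+\varepsilon(\sin2x-x\sin x)+O(\varepsilon^2).
$$

Thus $M(w)\sim1/(2\varepsilon)$ and $Q(w)=O(\varepsilon)$.

In the odd case $\int_0^{2\pi}F(\cos x)\,dx>0$, so $N(w)\ge c/\varepsilon$ with $c>0$.

In the even case $\int_0^{2\pi}F(\cos x)\,dx=0$, and Taylor's formula gives

$$
\int_0^{2\pi}F(w')=\varepsilon\int_0^{2\pi}|\cos x|^p\,(\sin 2x-x\sin x)'\,dx+O(\varepsilon^2).
$$

The term $(x\sin x)'=\sin x+x\cos x$ contributes nothing. Indeed, symmetrizing under $x\mapsto2\pi-x$ replaces it by $\pi\cos x$, and $\int_0^{2\pi}|\cos x|^p\cos x\,dx=0$. For the other term, integration by parts gives

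$$
\int_0^{2\pi}|\cos x|^p(\sin2x)'\,dx=2p\int_0^{2\pi}|\cos x|^p\sin^2x\,dx>0 .
$$

So $N(w)\ge c>0$ in the even case.

Now choose $t>0$ with $M(tw)=\lambda$, so that $t^2\sim2\lambda\varepsilon$. Then, with new constants $C,c>0$,

$$
m\le \frac{t^2}2Q(w)-t^{p+1}N(w)\le
\begin{cases}C\varepsilon^2-c\,\varepsilon^{(p-1)/2}&\text{(odd)},\\ C\varepsilon^2-c\,\varepsilon^{(p+1)/2}&\text{(even)}.\end{cases} \tag{3}
$$

The right side is negative for small $\varepsilon$, because $p<5$ in the odd case and $p<3$ in the even case. ∎

## 3. Existence: proof of (a)

Let $q=(p+1)/2>1$. For $t\ge1$ we have $E(tv)\le t^{p+1}E(v)$, because $Q\ge0$. Taking $t^2=\lambda/M(v)$ gives

$$
E(v)\ge m\,\big(M(v)/\lambda\big)^q\qquad\text{whenever } M(v)\le\lambda, \tag{4}
$$

the case $v=0$ being trivial.

Let $(v_n)$ be a minimizing sequence. It is bounded in $H^2$. Since $N(v_n)\ge-E(v_n)\to-m>0$, (2) shows that $\|v_n'\|_\infty\ge c>0$ for large $n$. Translate so that $|v_n'(0)|\ge c$. Along a subsequence, $v_n\rightharpoonup\Phi$ in $H^2$ and $v_n'\to\Phi'$ locally uniformly. Hence $\Phi'(0)\ne0$, and

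$$
\theta:=M(\Phi)/\lambda\in(0,1].
$$

Put $r_n=v_n-\Phi$. By weak convergence,

$$
M(r_n)\to(1-\theta)\lambda<\lambda,\qquad Q(v_n)=Q(\Phi)+Q(r_n)+o(1).
$$

Since $F\in C^2$ and $F(0)=0$, we have $|F(a+b)-F(a)-F(b)|\le C|a||b|$ for bounded $a,b$. Therefore

$$
|N(v_n)-N(\Phi)-N(r_n)|\le C\int|\Phi'||r_n'|\to0,
$$

because $r_n'$ is bounded in $L^2$ and tends to $0$ locally uniformly. Applying (4) to $\Phi$ and to $r_n$, we obtain

$$
m=E(\Phi)+\lim E(r_n)\ge m\,\big(\theta^q+(1-\theta)^q\big).
$$

As $m<0$, this says $\theta^q+(1-\theta)^q\ge1$, which forces $\theta=1$.

Thus $M(\Phi)=\lambda$ and $M(r_n)\to0$, and $N(r_n)\to0$ by (2). Now $m=E(\Phi)+\frac12\lim Q(r_n)$, while $E(\Phi)\ge m$. So $E(\Phi)=m$ and $Q(r_n)\to0$. Hence $\Phi$ is a minimizer and $r_n\to0$ in $H^2$. ∎

**Remark.** The statements in [PS] also mention "limit waves", which are limits of minimizers $\Phi_n$ of $(P_{\lambda_n})$ with $\lambda_n\to\lambda$. We have $E(\Phi_n)\le E(\sqrt{\lambda_n/\lambda}\,\Phi)\to m$. So $(\Phi_n)$ is bounded in $H^2$, and $\sqrt{\lambda/\lambda_n}\,\Phi_n$ is a minimizing sequence for $(P_\lambda)$. By (a), limit waves exist, up to translations and subsequences, and they are minimizers. The Theorem therefore covers them.

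## 4. The profile equations: proof of (b)

The functional $I$ is $C^2$ on $H^2$, since $F\in C^2$ and $H^1\subset L^\infty$. By the Lagrange multiplier rule, a minimizer $\Phi$ is a critical point of

$$
S=I-\tfrac\omega2M
$$

for some real $\omega$. This is the first equation in (1), in the weak sense. Test it with $\Phi$ and use $N(\Phi)\ge-m>0$:

$$
(\omega-2)\lambda=Q(\Phi)-(p+1)N(\Phi)=2m-(p-1)N(\Phi)<0 .
$$

So $\omega<2$.

Since $f(\phi)\in H^1$, the equation gives $\Phi\in H^4$. It also says that $g=-(\phi''+\omega\phi+f(\phi))\in L^2$ satisfies $g'=\Phi$. Hence $\phi=g''\in\dot H^{-2}$ and $\partial^{-2}\phi=g$. This is the second equation in (1). ∎

## 5. Non-degeneracy and stability: proofs of (c) and (d)

The Hessian of $S$ at $\Phi$ extends to complex $y,h\in H^2$ as the Hermitian form

$$
B(y,h)=\int \Big(y''\bar h''+y\bar h-\big(\omega+f'(\phi)\big)y'\bar h'\Big).
$$

Let $T=\{h\in H^2:\langle h',\phi\rangle=0\}$. We need three facts.

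1. **$B(h,h)\ge0$ for $h\in T$.** It suffices to treat real $h$ with $M(h)=\lambda$. The curve $\Phi\cos t+h\sin t$ then satisfies the constraint, so $S$ has a minimum along it at $t=0$. Since $S'(\Phi)=0$, the second derivative there is $B(h,h)$.

2. **$B(\phi,h)=0$ for all $h\in H^2$.** This is the derivative in $x$ of the first equation in (1).

3. **$B(\Phi,\Phi)<0$.** Indeed, (1) gives $B(\Phi,\Phi)=\int\big(f(\phi)\phi-f'(\phi)\phi^2\big)=-(p^2-1)N(\Phi)$.

Every $z\in H^2\cap\dot H^{-2}$ has the form $z=y'$ with $y\in H^2$, and then

$$
\langle\mathcal Lz,h'\rangle=B(y,h)\qquad\text{for all }h\in H^2. \tag{5}
$$

**Proof of (c).** Let $z=y'\in\ker\mathcal L$, so that $B(y,\cdot)=0$. Put $c=\langle z,\phi\rangle/\lambda$. Then $y-c\Phi\in T$, and Fact 1 gives

$$
0\le B(y-c\Phi,y-c\Phi)=|c|^2B(\Phi,\Phi).
$$

By Fact 3, $c=0$. Thus $\phi\perp\ker\mathcal L$.

The operator $-\partial^2-\partial^{-2}-\omega$ has symbol $\xi^2+\xi^{-2}-\omega\ge2-\omega>0$. So it is self-adjoint on $H^2\cap\dot H^{-2}$ and invertible. Multiplication by $f'(\phi)$ is compact from $H^2$ to $L^2$, since $f'(\phi)$ is continuous and vanishes at infinity. Hence $\mathcal L$ is self-adjoint and Fredholm. Its range is therefore $(\ker\mathcal L)^\perp$, which contains $\phi$. So $\mathcal L^{-1}\phi$ is a well-defined element of $(\ker\mathcal L)^\perp$. ∎

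**Proof of (d).** Write $z=y'$. By (5), the eigenvalue equation reads

$$
B(y,h)=-\mu\langle y',h\rangle\qquad\text{for all }h\in H^2. \tag{6}
$$

Take $h=\phi$. Fact 2 and $\mu\neq0$ give $y\in T$.

Take $h=y$. The number $B(y,y)$ is real, while $B(y,y)/\mu=-\langle y',y\rangle$ is purely imaginary. Since $\operatorname{Re}(1/\mu)\ne0$, we get $B(y,y)=0$.

By Fact 1, the Cauchy–Schwarz inequality holds for $B$ on $T$. Hence $B(y,h)=0$ for all $h\in T$. By (6), this means that $\langle y',h\rangle=0$ for every $h\in H^2$ with $\langle\phi',h\rangle=0$. So $y'$ is a multiple of $\phi'$, and $y$ is a multiple of $\phi$. Fact 2 and (6) now give $\mu y'=0$, that is, $z=0$. ∎

The proof used only (6) and $y\in H^2$. It therefore also covers the fourth-order form of the eigenvalue problem in [PS].

## 6. Decay: proof of (e)

The polynomial $P(\xi)=\xi^4-\omega\xi^2+1$ has the roots

$$
\tfrac i2\big(\pm\sqrt{2-\omega}\pm\sqrt{-2-\omega}\big).
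$$

Their least distance from the real axis is $k>0$, and they are simple unless $\omega=-2$. Put $\rho(x)=e^{-k|x|}$ if $\omega\ne-2$, and $\rho(x)=(1+|x|)e^{-|x|}$ if $\omega=-2$.

The Green function $G(x)=\frac1{2\pi}\int e^{ix\xi}P(\xi)^{-1}d\xi$ belongs to $H^3$. By the residue theorem, $|G^{(j)}(x)|\le C\rho(x)$ for $x\neq0$ and $j\le3$. By (1), $\Phi^{(j)}=-G^{(j+1)}*f(\phi)$ for $j=0,1,2$. Hence

$$
|\Phi|+|\phi|+|\phi'|\le C\,\rho*|\phi|^p. \tag{7}
$$

Fix $a$ with $k/p<a<k$, and let $W_R(x)=e^{a\min(|x|,R)}$. We have $W_R(x)\le e^{a|x-y|}W_R(y)$ and $e^{a|\cdot|}\rho\in L^1$. So (7) gives

$$
\|W_R\phi\|_\infty\le C_1\big\|W_R|\phi|^p\big\|_\infty,
$$

with $C_1$ independent of $R$. Choose $x_0$ such that $C_1|\phi(x)|^{p-1}\le\frac12$ for $|x|\ge x_0$. Then

$$
\|W_R\phi\|_\infty\le\tfrac12\|W_R\phi\|_\infty+C_1e^{ax_0}\|\phi\|_\infty^p .
$$

Absorb the first term, which is finite, and let $R\to\infty$. This gives $|\phi(x)|\le Ce^{-a|x|}$.

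Finally, $\rho(x-y)\le\rho(x)(1+|y|)e^{k|y|}$. So the right side of (7) is at most

$$
C\rho(x)\int(1+|y|)e^{(k-pa)|y|}\,dy,
$$

and the integral is finite because $pa>k$. This completes the proof of the Theorem. ∎

## 7. Complement: the ranges of $p$ are optimal

**Proposition.** *Let $f(s)=|s|^p$ with $p\ge3$, or $f(s)=|s|^{p-1}s$ with $p\ge5$. Then $(P_\lambda)$ has no minimizer for sufficiently small $\lambda>0$.*

*Proof.* Estimates (2) and (3) hold for every $p>1$. In particular, letting $\varepsilon\to0$ in (3) gives $m\le0$.

If $p>5$, take $v$ with $M(v)=\lambda$ and $N(v)>0$, for example $tw$ from Section 2. The dilations $s^{-1/2}v(sx)$ preserve $M$. As $s\to\infty$, their energy is $O(s^2)-s^{(p-1)/2}N(v)\to-\infty$. So no minimizer exists.

For $p\le5$ it suffices to prove

$$
|N|\le CM^{\frac{p-1}2}Q. \tag{8}
$$

Indeed, for small $\lambda$ this gives $E(v)\ge Q(v)/4>0\ge m$ whenever $M(v)=\lambda$. (Inequalities of this kind play the same role in [FJMM].)

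If $p=5$, or if $Q\ge M$, then (8) follows from (2). It remains to treat $f(s)=|s|^p$ with $3\le p<5$ and $Q\le M$. We use one step of the classical averaging method. In polar coordinates $(a,b)=(r\sin\vartheta,r\cos\vartheta)$, define

$$
H(a,b)=r^{p+1}\int_0^\vartheta F(\cos s)\,ds .
$$

This is single-valued because $F(\cos s)$ has mean zero. Moreover $H\in C^1(\mathbb R^2)$, $|\nabla H|\le Cr^p$, and $bH_a-aH_b=\partial_\vartheta H=F(b)$. Hence

$$
\frac d{dx}H(v,v')=F(v')+H_b(v,v')\,(v''+v).
$$

Integrate over $\mathbb R$, and write $r=(v^2+v'^2)^{1/2}$. Using (2) and $\|r\|^2\le Q+3M\le4M$, we obtain

$$
|N|\le C\|r\|_\infty^{p-1}\,\|r\|\,Q^{1/2}\le C(MQ)^{\frac{p+1}4}=CM^{\frac{p-1}2}Q\,(Q/M)^{\frac{p-3}4}.
$$

Since $p\ge3$ and $Q\le M$, this proves (8). ∎
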